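\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\dens}{\mathtt f}

\begin{document}

\title[Transit and exit times by test functions]{Transit and exit times at
non-hyperbolic fixed points: A short proof by test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one dimensional diffusion with small noise takes a long random time to cross,
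or to leave, a non-hyperbolic unstable fixed point. Giacomin and Merle proved
that this time has a universal scaling limit, and they described the generating
function of the limit near its first singularity and at $-\infty$. We give short
elementary proofs of these three results under the original hypotheses. The
limit theorem and the behavior at $-\infty$ each follow from It\^o's formula
applied to one test function, and the singularity is handled by a Wronskian. All
degrees of degeneracy are treated together. In the quartic case we also correct
a prefactor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noise near a degenerate fixed point}
Let $W$ be a standard Brownian motion and let
\begin{equation}\label{eq:intro}
\mathrm dX_t=-U'(X_t)\dd t+\e\dd W_t ,
\end{equation}
where $U(x)$ behaves like a negative multiple of $x^d$ near the origin, for an
integer $d\ge3$. Two examples show what can happen.
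\begin{itemize}
\item If $U(x)=\sin x-x$, then $d=3$ and the origin is a saddle-node. A
noiseless trajectory coming from the left never gets past it. For $\e>0$ it
does, and one asks for the \emph{transit time}.
\item If $U(x)=-(1-\cos x)^2$, then $d=4$ and the origin repels on both sides.
One starts at $0$ and asks for the \emph{exit time} from a fixed neighborhood.
\end{itemize}
Drift and noise are comparable at distance $\e^{2/d}$ from the origin, and so
both times should be of order $\e^{-2(d-2)/d}$. On this scale one expects a limit
law that remembers only the leading term of $U$ and, if the system is close to a
bifurcation rather than exactly at it, one further parameter $\mu$.

\subsection{Earlier work, and what is done here}
The first moments of the transit time were computed in the literature on
excitable systems, see for example \cite{SH,LLB}. The rigorous theory is due to
Giacomin and Merle \cite{GM}. Their main results \cite[Theorems 2.3--2.5]{GM} are
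the convergence in law, the meromorphic extension of the limiting generating
function with the identification of its first pole, and the sharp asymptotics of
this function at $-\infty$ for $d=3,4$. For the convergence they use a
Dubins--Schwarz time change, the joint continuity of Brownian local time, and a
pathwise comparison that controls the entrance from $-\infty$. For the other two
results they use Sibuya's theory of subdominant solutions in the complex plane
and two WKB analyses, one for large argument and one for large spectral
parameter. We know of no other proof of these theorems.

The limit laws have been studied again since. Allez and Dumaz
\cite[Section 3.2]{AD} derive an integral equation for the Laplace transform when
$d=3$. For $\mu=0$, Krapivsky and Meerson \cite{KM} discuss both tails, and
Meerson \cite{Me} obtains the asymptotics of the Laplace transform by a formal
WKB expansion, matched with a boundary layer when $d$ is even.

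We prove the three theorems with It\^o's formula, dominated convergence and
elementary facts on linear differential equations on the real line. No result
of \cite{GM} is used. The asymptotics at $-\infty$ come out for every $d\ge3$.
For $d=4$ they show that the prefactor printed in \cite{GM} has to be changed,
see Remark~\ref{rem:prefactor}. The origin of each ingredient is given in
Section~\ref{sec:plan}.

\section{Set-up and main results}

\subsection{Assumptions and rescaling}
Fix $d\ge3$ and $\mu\in\R$. The limit potential and the limit starting point are
\[
V(y):=\begin{cases}-\frac1{2d}y^d+\frac\mu2y&\text{for $d$ odd,}\\[2pt]
-\frac1dy^d+\frac\mu2y^2&\text{for $d$ even,}\end{cases}
\qquad
y_*:=\begin{cases}-\infty&\text{for $d$ odd,}\\ 0&\text{for $d$ even,}\end{cases}
\]
and the limit drift is $h=h_\mu:=-V'$. Values of functions at $\pm\infty$ always
stand for limits.

Let $X$ solve \eqref{eq:intro}, up to a possible explosion, with $X_0=x_\e$ and
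with a potential $U_\e$ whose derivative is locally Lipschitz. The process
$Y_t:=\e^{-2/d}X_{\e^{-2(d-2)/d}t}$ satisfies
\[
\mathrm dY_t=-V_\e'(Y_t)\dd t+\mathrm dB_t,\qquad Y_0=y_\e:=\e^{-2/d}x_\e,
\qquad V_\e(y):=\e^{-2}U_\e(\e^{2/d}y),
\]
where $B$ is a standard Brownian motion. The next two assumptions are those of
\cite{GM}.

\begin{assume}\label{as:V}
As $\e\searrow0$, $V_\e\to V$ uniformly on compact sets. Moreover there are
$b\in(0,\infty]$, $A>0$ and a continuous increasing
$\psi:(0,\infty)\to(0,\infty)$ with $\int_0^\infty1/\psi<\infty$ such that, for
small $\e$ and $A\le|y|<b\e^{-2/d}$,
\[
-V_\e'(y)\ge\psi(|y|)\quad(d\text{ odd}),\qquad
-\operatorname{sign}(y)V_\e'(y)\ge\psi(|y|)\quad(d\text{ even}).
\]
\end{assume}

\begin{assume}\label{as:start}
As $\e\searrow0$, $y_\e\to y_*$. If $d$ is odd and $b<\infty$, then also
$\liminf x_\e>-b$.
\end{assume}

The derivatives $V_\e'$ need not converge, and $V_\e$ need not be symmetric. The
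choice $V_\e\equiv V$ is allowed, with $b=\infty$, $\psi(y)=(1+y^2)/4$ and $A$
large.

For $0<a\le b$, let $\tau_{a,\e}\in[0,\infty]$ be the hitting time of $a$ by $X$
if $d$ is odd, and by $|X|$ if $d$ is even. When $a=b=\infty$ this means the
increasing limit as $a\to\infty$.

\subsection{Main results: The limit law and its generating function}

\begin{theorem}\label{th:lim}
Under Assumptions \ref{as:V} and \ref{as:start}, $\e^{2(d-2)/d}\tau_{a,\e}$
converges in law as $\e\searrow0$ to a finite random variable $T=T_{d,\mu}$,
whose law depends only on $d$ and $\mu$.
\end{theorem}

Taking $V_\e\equiv V$ and $a=\infty$, we see that $T$ is the explosion time of
$\mathrm dY=h(Y)\dd t+\mathrm dB$ started from $y_*$. Set
\[
\Phi(\gl):=\E[e^{\gl T}],\qquad \gl_0:=\sup\{\gl\in\R:\Phi(\gl)<\infty\},
\qquad Lu:=-\tfrac12u''+\tfrac12\bigl((V')^2-V''\bigr)u .
\]
Let $\Sp$ be the set of $\gl\in\R$ for which $Lu=\gl u$ has a nonzero classical
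solution in $\mathbb L^2(y_*,\infty)$, with $u'(0)=0$ if $d$ is even. The
potential of $L$ tends to $+\infty$ at infinity, so $\Sp$ is a sequence
$\tl_0<\tl_1<\cdots$ tending to infinity \cite[Chapter 9]{CL}. This is all the
spectral theory we need.

\begin{theorem}\label{th:right}
We have $\gl_0=\tl_0>0$. The function $\Phi$ has a meromorphic extension to $\C$,
whose poles are simple and are exactly the points of $\Sp$. In particular, for
some $C_{d,\mu}>0$,
\[
\Phi(\gl)\sim\frac{C_{d,\mu}}{\gl_0-\gl}\qquad\text{as }\gl\nearrow\gl_0 .
\]
\end{theorem}

The value of $C_{d,\mu}$ is given in \eqref{eq:residue}. For the third result we
put
\[
\rho:=\frac d{2(d-1)}<1,\qquad
I(s):=\int_{y_*}^\infty\Bigl(\sqrt{h^2+2s}-h\Bigr)\dd y,\qquad
\gamma_d:=\begin{cases}1&\text{for $d$ odd,}\\ \sqrt2&\text{for $d$ even.}\end{cases}
\]
The integral converges, because the integrand is at most $s/h$ wherever $h>0$.

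\begin{theorem}\label{th:left}
For every $d\ge3$, as $s\to+\infty$,
\begin{equation}\label{eq:left}
\Phi(-s)=\gamma_d\bigl(1+O(s^{\rho-1})\bigr)e^{-I(s)} .
\end{equation}
In particular
\begin{align}
\Phi(-s)&=\bigl(1+O(s^{-1/4})\bigr)
\exp\bigl(-C_{3/4}s^{3/4}-\mu C_{1/4}s^{1/4}\bigr)&&\text{for }d=3,\label{eq:left3}\\
\Phi(-s)&=\sqrt2\,\bigl(1+O(s^{-1/3})\bigr)
\exp\bigl(-C_{2/3}s^{2/3}-\mu C_{1/3}s^{1/3}-\tfrac16\mu^2\bigr)&&\text{for }d=4,\label{eq:left4}
\end{align}
where, with $\mathrm B$ denoting Euler's Beta function,
\begin{align*}
C_{3/4}&=\frac{2^{5/4}\,\Gamma(1/4)^2}{3\sqrt\pi},&
C_{2/3}&=2^{-7/3}\,\mathrm B(\tfrac16,\tfrac13)=1.6693\ldots,\\
C_{1/4}&=\frac{2^{3/4}\,\Gamma(3/4)^2}{\sqrt\pi},&
C_{1/3}&=2^{-5/3}\,\mathrm B(\tfrac56,\tfrac23)=0.5432\ldots.
\end{align*}
\end{theorem}

\begin{remark}\label{rem:prefactor}
The four constants are those of \cite[Theorem 2.5]{GM}, written differently, and
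the error terms are the same. However, the formula for $d=4$ is printed there
with $2^{-1/4}s^{1/4}$ in place of $\sqrt2$. By \eqref{eq:left4}, it does not
hold in that form. For $\mu=0$ the factor $\sqrt2$ was found by Meerson \cite{Me}
through a formal computation, which he checked numerically.
\end{remark}

\subsection{Tails and regularity of the density}
In \cite{GM} the complex WKB estimates serve a second purpose, which is to study
the density of $T$. They can be avoided there too. The following statement
contains \cite[Proposition 2.7]{GM}, with a half plane in place of the cone
$|\arg t|<\pi(\frac12-\frac1d)$. It is not used in the proofs of the three
theorems.

\begin{proposition}\label{th:density}
$T$ has the law of $\sum_{j\ge0}E_j/\tl_j$, where the $E_j$ are independent
exponential variables of mean one. It has a density $\dens$ on $(0,\infty)$,
which extends analytically to $\{\Re t>0\}$. For each $c\in(\tl_0,\tl_1)$,
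\[
\dens(t)=C_{d,\mu}e^{-\gl_0t}+O(e^{-ct})\qquad\text{as }t\to\infty .
\]
\end{proposition}

\subsection{Plan of the paper and outline of the method}\label{sec:plan}
Let $G_\e:=\frac12\partial_y^2-V_\e'\partial_y$ and
$G:=\frac12\partial_y^2+h\,\partial_y$ be the generators. Laplace transforms of
hitting times are usually computed from exact solutions of $G_\e F=sF$ or
$GF=sF$. We use approximate solutions, and let the discount factor $e^{-st}$ in
It\^o's formula absorb the error.

In Section~\ref{sec:conv} we write a solution $f$ of $Gf=sf$ as a power series in
$s$. We then solve $G_\e F=sf$, which takes just two integrations, and this test
function proves Theorem~\ref{th:lim}. The same series shows that $1/\Phi$ is
entire, and Section~\ref{sec:poles} locates its zeros. In Section~\ref{sec:left}
we exhibit an explicit $F$ with $|GF-sF|\le F$. An error of this size amounts to
changing $s$ by at most one, which is exactly the precision of
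Theorem~\ref{th:left}.

The ingredients are classical. The series is the one behind Feller's test for
explosions \cite[Section 5.5.C]{KS} and Krein's theory of strings; see \cite{Ko}
for an entrance boundary at $-\infty$. Its kernel is the one in \cite{AD}.
Continuity of a diffusion in its scale and speed goes back to Stone \cite{St},
and adapting the test function to $G_\e$ is an instance of the perturbed test
function method \cite{Ku}. The function $F$ of Section~\ref{sec:left} is the
standard two-term WKB ansatz, as in \cite{Me}. Exploiting pointwise bounds on
$GF/F$ is the idea of Barta's inequality \cite{Ba}, and related hitting time
bounds for another diffusion appear in \cite{HV}. Representations of hitting
times by sums of exponential variables are found in Kent \cite{Ke}. Our
contribution is to combine these tools so that the estimates of \cite{GM} are no
longer needed.

\section{Martingales, test functions, and convergence}\label{sec:conv}

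Let $r_\e$ be any finite numbers such that $r_\e\to\infty$ and
$r_\e\le b\e^{-2/d}$. Let $\tau_\e$ be the hitting time of $r_\e$ by $Y$ ($d$
odd) or by $|Y|$ ($d$ even). For $a<\infty$ and $r_\e=a\e^{-2/d}$ we have
$\tau_\e=\e^{2(d-2)/d}\tau_{a,\e}$. We work on the compact interval
\[
\Lambda_\e:=[y_\e-1,r_\e]\quad(d\text{ odd}),\qquad
\Lambda_\e:=[-r_\e,r_\e]\quad(d\text{ even}).
\]
By Assumption~\ref{as:start}, for small $\e$ its interior contains $y_\e$ and is
contained in $\{|y|<b\e^{-2/d}\}$. Every real number belongs to $\Lambda_\e$ once
$\e$ is small enough.

\subsection{An integrable kernel}
On $\Delta:=\{(x,z)\in\R^2:\ x\text{ lies between }y_*\text{ and }z\}$ define
\[
k(x,z):=2e^{2V(z)-2V(x)},\qquad
k_\e(x,z):=2e^{2V_\e(z)-2V_\e(x)}\,\mathbf 1_{\{x,z\in\Lambda_\e\}} .
\]
Assumption~\ref{as:V} enters the proof only through the next lemma.

\begin{lemma}\label{lem:kernel}
We have $k\in\mathbb L^1(\Delta)$, and
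$\delta_\e:=\|k_\e-k\|_{\mathbb L^1(\Delta)}\to0$.
\end{lemma}

\begin{proof}
Since $k_\e\to k$ pointwise, it is enough to find an integrable majorant. Let
$\Psi(y):=\int_0^y\psi(|u|)\dd u$ and take $(x,z)\in\Delta\cap\Lambda_\e^2$. Along
the segment from $x$ to $z$, the function $V_\e$ decreases at rate at least
$\psi(|\cdot|)$ outside $[-A,A]$. On $[-A,A]$ both $V_\e$ and $\Psi$ are bounded,
uniformly in small $\e$. Hence
\[
k_\e(x,z)\le Ce^{-2|\Psi(z)-\Psi(x)|}
\]
with $C$ independent of $\e$. If $0<x<z$, then $\Psi(z)-\Psi(x)\ge\psi(x)(z-x)$,
so the integral of the exponential over this region is at most
$\int_0^\infty\mathrm dx/(2\psi(x))<\infty$. Its integral over $x<0<z$ is
$(\int_0^\infty e^{-2\Psi})^2$, which is finite because $\Psi$ grows at least
linearly. The remaining regions follow by symmetry.
\end{proof}

For $g$ bounded and continuous we set, with oriented integrals,
\[
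Kg(y):=\int_{y_*}^y\!\int_{y_*}^zk(x,z)\,g(x)\dd x\dd z ,
\]
and we define $K_\e g$ in the same way from $k_\e$. Differentiating twice gives
the two identities in
\begin{equation}\label{eq:K}
GKg=g\ \text{ on }\R,\qquad G_\e K_\e g=g\ \text{ on }\Lambda_\e,\qquad
\|K_\e g-Kg\|_\infty\le\delta_\e\|g\|_\infty ,
\end{equation}
and the inequality holds because the domain of integration is contained in
$\Delta$.

The function $M:=K1$ is bounded. If $g$ is nonnegative and nondecreasing on
$(y_*,\infty)$, then so is $Kg$, and $(Kg)'\le gM'$ there. By induction
$0\le K^n1\le M^n/n!$ on $(y_*,\infty)$. For even $d$ all these functions are
even, so the bound holds on $\R$ in both cases. Therefore
\begin{equation}\label{eq:series}
f_\gl:=\sum_{n\ge0}(-\gl)^nK^n1
\end{equation}
converges uniformly on $\R$, locally uniformly in $\gl\in\C$. The sum is bounded,
has limits at $\pm\infty$, is even when $d$ is even, and satisfies
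\begin{equation}\label{eq:f}
f_\gl=1-\gl Kf_\gl,\qquad Gf_\gl=-\gl f_\gl,\qquad f_\gl(y_*)=1 .
\end{equation}
Moreover
\[
D(\gl):=f_\gl(\infty)=\sum_{n\ge0}(-\gl)^nK^n1(\infty)
\]
is an entire function, with $D(0)=1$ and $D\ge1$ on $(-\infty,0]$.

\subsection{Localization}
Let $\sigma_\e$ be the time at which $Y$ reaches the boundary of $\Lambda_\e$. As
the exit time of a nondegenerate diffusion from a bounded interval, it has finite
mean \cite[Section 5.5.C]{KS}. For $F\in C^2(\Lambda_\e)$ and $s\ge0$, It\^o's
formula and optional stopping give
\begin{equation}\label{eq:ito}
\E\bigl[e^{-s\sigma_\e}F(Y_{\sigma_\e})\bigr]
=F(y_\e)+\E\int_0^{\sigma_\e}e^{-st}(G_\e F-sF)(Y_t)\dd t .
\end{equation}

\begin{lemma}\label{lem:local}
Let $s>0$ and let $F$ be bounded and continuous on $\R$, with a limit at
$+\infty$, and even if $d$ is even. Then, as $\e\searrow0$,
\[
\E\bigl[e^{-s\sigma_\e}F(Y_{\sigma_\e})\bigr]=F(\infty)\,\E[e^{-s\tau_\e}]+o(1).
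\]
\end{lemma}

\begin{proof}
On $\{\sigma_\e=\tau_\e\}$ we have $F(Y_{\sigma_\e})=F(r_\e)$, which tends to
$F(\infty)$. So it suffices to show that $\PP(\sigma_\e\ne\tau_\e)\to0$. For even
$d$ the two times are equal. For odd $d$, apply \eqref{eq:ito} with $s=0$ to
$y\mapsto\int_y^{r_\e}e^{2V_\e}$, which is annihilated by $G_\e$. Together with
the Cauchy--Schwarz inequality on $[y_\e-1,y_\e]$, this gives
\[
\PP(\sigma_\e\ne\tau_\e)
=\frac{\int_{y_\e}^{r_\e}e^{2V_\e}}{\int_{y_\e-1}^{r_\e}e^{2V_\e}}
\le\int_{y_\e}^{r_\e}e^{2V_\e}\int_{y_\e-1}^{y_\e}e^{-2V_\e}
\le\delta_\e+\iint_{\Delta\cap\{x<y_\e\}}k .
\]
The right-hand side tends to zero by Lemma~\ref{lem:kernel}.
\end{proof}

\subsection{Proof of Theorem \ref{th:lim}}
Fix $s>0$, write $f:=f_{-s}=1+sKf$, and take as test function
\[
F_\e:=1+sK_\e f .
\]
By \eqref{eq:K} we have $\|F_\e-f\|_\infty\le s\delta_\e\|f\|_\infty\to0$, and
$G_\e F_\e-sF_\e=s(f-F_\e)$ on $\Lambda_\e$. So the integral term in
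\eqref{eq:ito} is at most $\|F_\e-f\|_\infty$ in absolute value. Replacing $F_\e$
by $f$ in the other two terms, we get
\[
\Bigl|\E\bigl[e^{-s\sigma_\e}f(Y_{\sigma_\e})\bigr]-f(y_\e)\Bigr|
\le3\|F_\e-f\|_\infty\longrightarrow0 .
\]
Since $f(y_\e)\to1$ and $f(\infty)=D(-s)$, Lemma~\ref{lem:local} yields
\begin{equation}\label{eq:laplace}
\lim_{\e\searrow0}\E[e^{-s\tau_\e}]=\frac1{D(-s)} .
\end{equation}
For $a<\infty$ this is the convergence of the Laplace transform of
$\e^{2(d-2)/d}\tau_{a,\e}$. For $a=b=\infty$, choose $r_\e$ so large that this
transform differs from $\E[e^{-s\tau_\e}]$ by at most $\e$; the limit is then the
same. Finally $1/D(-s)\to1$ as $s\searrow0$. By the continuity theorem for
Laplace transforms \cite[Section XIII.1]{Fe}, the laws converge to a probability
law on $[0,\infty)$, and
\begin{equation}\label{eq:PhiD}
\Phi(\gl)=1/D(\gl)\qquad\text{for }\gl\le0 .
\end{equation}
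The function $D$ depends only on $d$ and $\mu$. \qed

\section{ODE analysis: The poles}\label{sec:poles}

\subsection{The zeros of $D$}
We write $\langle f,g\rangle:=\int_{y_*}^\infty fg\,e^{-2V}$ and use two facts
that are checked by differentiation. First, $Gf=-\gl f$ if and only if
$u=e^{-V}f$ satisfies $Lu=\gl u$. Second (reduction of order), if $g$ solves
$Gg=-\gl g$ and has no zero on an interval, then the solutions on that interval
are the functions $g\cdot(\alpha+\beta\int e^{2V}g^{-2})$, with $\alpha,\beta$
constants.

\begin{lemma}\label{lem:zeros}
The zeros of $D$ are positive and simple, and they are exactly the points of
$\Sp$.
\end{lemma}

\begin{proof}
\emph{Step 1: decay.} Let $\kappa\in\C$ be a zero of $D$. The series
\eqref{eq:series}, built with a large number $R$ in place of $y_*$, gives a
solution of $Gg=-\kappa g$ on $[R,\infty)$ with
\[
|g-1|\le\exp\Bigl(|\kappa|\iint_{R<x<z}k\Bigr)-1\le\tfrac12 .
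\]
Thus $f_\kappa(y)=g(y)\bigl(\alpha+\beta\int_y^\infty e^{2V}g^{-2}\bigr)$ for
$y\ge R$, and $f_\kappa(\infty)=0$ forces $\alpha=0$. It follows that
$|f_\kappa(y)|e^{-2V(y)}\le C\int_y^\infty k(y,z)\dd z$ for $y\ge R$. Since $k$ is
integrable on $\Delta$ and $e^{-2V}$ is integrable on $(y_*,R)$, we obtain
\begin{equation}\label{eq:L1}
f_\kappa e^{-2V}\in\mathbb L^1(y_*,\infty).
\end{equation}

\emph{Step 2: the Wronskian.} For any $\gl\in\C$, \eqref{eq:f} gives
\begin{equation}\label{eq:flux}
e^{-2V(y)}f_\gl'(y)=-2\gl\int_{y_*}^yf_\gl e^{-2V}.
\end{equation}
So $\mathcal W:=e^{-2V}(f_\gl'f_\kappa-f_\gl f_\kappa')$ vanishes at $y_*$, and
$\mathcal W'=2(\kappa-\gl)f_\gl f_\kappa e^{-2V}$. Both $f_\gl'=O(M')$ and
$f_\kappa e^{-2V}$ are integrable, so they tend to zero along a common sequence
$y_n\to\infty$. By \eqref{eq:flux} applied to $\kappa$, we have
$\mathcal W(y_n)\to2\kappa D(\gl)\langle1,f_\kappa\rangle$. Hence
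\[
\kappa D(\gl)\langle1,f_\kappa\rangle=(\kappa-\gl)\langle f_\gl,f_\kappa\rangle .
\]
For $\gl=\bar\kappa$ we have $D(\gl)=0$ and $f_\gl=\overline{f_\kappa}$, so
$\kappa$ is real. It is positive because $D\ge1$ on $(-\infty,0]$. Dividing by
$\kappa-\gl$ and letting $\gl\to\kappa$, we find
\begin{equation}\label{eq:simple}
-\kappa D'(\kappa)\langle1,f_\kappa\rangle=\langle f_\kappa,f_\kappa\rangle\in(0,\infty),
\end{equation}
so the zero is simple. Also $u=e^{-V}f_\kappa$ is square integrable on
$(y_*,\infty)$, and it is even when $d$ is even. Thus $\kappa\in\Sp$.

\emph{Step 3: the converse.} Let $\gl\in\Sp$, with eigenfunction $u$. Then $e^Vu$
is a multiple of $f_\gl$. For even $d$ the reason is that both solutions have
zero derivative at $0$. For odd $d$ we have $f_\gl(-\infty)=1$, so for $R$ large
and $y\le-R$ we can write
$e^{V(y)}u(y)=f_\gl(y)\bigl(\alpha+\beta\int_y^{-R}e^{2V}f_\gl^{-2}\bigr)$. If
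$\beta\ne0$, then $|u(y)|\ge ce^{2V(y+1)-V(y)}\to\infty$ as $y\to-\infty$, for
some $c>0$, which is excluded. In both cases, then, $e^{-V}f_\gl$ is square
integrable near $+\infty$. As $V(\infty)=-\infty$, this forces
$D(\gl)=f_\gl(\infty)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:right}}
By Lemma~\ref{lem:zeros}, $\tl_0>0$, and $1/D$ is meromorphic with simple poles
exactly on $\Sp$. Differentiate \eqref{eq:PhiD} $n$ times and let
$\gl\nearrow0$. By monotone convergence, the $n$th Taylor coefficient of $1/D$ at
the origin is $\E[T^n]/n!$. The Taylor series has radius of convergence $\tl_0$,
and summing it gives $\Phi=1/D$ on $[0,\tl_0)$. Thus $\Phi$ is finite below
$\tl_0$ and blows up there. This shows that $\gl_0=\tl_0$ and that $1/D$ is the
required extension. By \eqref{eq:simple},
\begin{equation}\label{eq:residue}
C_{d,\mu}=-\frac1{D'(\gl_0)}
=\gl_0\,\frac{\langle1,f_{\gl_0}\rangle}{\langle f_{\gl_0},f_{\gl_0}\rangle},
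\end{equation}
and this nonzero number is positive because $\Phi>0$ on $(-\infty,\gl_0)$. \qed

\section{ODE analysis: Large values of the parameter}\label{sec:left}

\subsection{A comparison lemma}

\begin{lemma}\label{lem:compare}
Let $F\in C^2(\R)$ be positive, with finite limits at $\pm\infty$, and even if
$d$ is even. If $|GF-sF|\le F$ for some $s>1$, then
\[
\Phi(-s-1)\,F(\infty)\le F(y_*)\le\Phi(-s+1)\,F(\infty).
\]
\end{lemma}

\begin{proof}
Take $V_\e\equiv V$ and $y_\e\to y_*$. The integrand in \eqref{eq:ito} is
nonpositive if $s$ is replaced by $s+1$, and nonnegative if $s$ is replaced by
$s-1$. Let $\e\searrow0$, using Lemma~\ref{lem:local}, \eqref{eq:laplace} and
\eqref{eq:PhiD}.
\end{proof}

\subsection{Proof of Theorem \ref{th:left}}
\emph{Step 1: the test function.} Let $p:=\sqrt{h^2+2s}$ and
\[
F(y):=\Bigl(1+\frac{h(y)}{p(y)}\Bigr)^{1/2}\exp\int_0^y(p-h).
\]
Then $F'/F=v+w$, where
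\[
v:=p-h,\qquad w:=\frac{h'}{2p}\Bigl(1-\frac hp\Bigr).
\]
These functions satisfy $v^2+2hv=2s$ and $v'+2pw=0$. Therefore
\[
2\,\frac{GF}F=(v+w)'+(v+w)^2+2h(v+w)=2s+w'+w^2 .
\]
From $|h|\le p$, $|p'|\le|h'|$ and $|(h/p)'|=2s|h'|/p^3\le|h'|/p$ we get
\[
|w'+w^2|\le\frac{|h''|}p+3\Bigl(\frac{h'}p\Bigr)^2 .
\]
This bound tends to zero as $s\to\infty$, uniformly on $\R$, because
$p\ge\max(|h|,\sqrt{2s})$ while $h'/h$ and $h''/h$ vanish at infinity. Hence
$|GF-sF|\le F$ for all large $s$.

If $d$ is odd, then $1+h/p\to2$ at both ends, and so $F$ has finite positive
limits with $F(-\infty)/F(\infty)=e^{-I(s)}$. We apply Lemma~\ref{lem:compare} to
$F$. If $d$ is even, then $F(-\infty)=0$, $F(0)=1$ and
$F(\infty)=\sqrt2\,e^{I(s)}$. In this case $G$ commutes with the reflection
$y\mapsto-y$, so the lemma applies to $F(y)+F(-y)$, whose values at $0$ and at
$\infty$ have ratio $\sqrt2\,e^{-I(s)}$. For either parity we obtain
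$\Phi(-s-1)\le\gamma_de^{-I(s)}\le\Phi(-s+1)$ for all large $s$, that is,
\begin{equation}\label{eq:sandwich}
\gamma_d\,e^{-I(s+1)}\le\Phi(-s)\le\gamma_d\,e^{-I(s-1)} .
\end{equation}

\emph{Step 2: scaling.} Let $\varphi(u):=\sqrt{1+u^2}-u$. The substitution
$y=(2s)^{1/(2d-2)}z$ gives
\begin{equation}\label{eq:scaling}
I(s)=(2s)^\rho J\bigl(\mu(2s)^{-\theta}\bigr),\qquad
J(\nu):=\int_{y_*}^\infty\varphi(h_\nu(z))\dd z ,
\end{equation}
with $\theta=1/2$ for odd $d$ and $\theta=1-\rho$ for even $d$. The function $J$
is smooth. Indeed $h_\nu$ is affine in $\nu$, with $|\partial_\nu h_\nu|\le1+|z|$,
and $\varphi^{(n)}(u)=O(u^{-1-n})$ as $u\to+\infty$. So every $\nu$-derivative of
the integrand is $O(1/(1+z^2))$ on $(y_*,\infty)$, locally uniformly in $\nu$.
Consequently $I(s)=O(s^\rho)$ and $I'(s)=O(s^{\rho-1})$, and \eqref{eq:sandwich}
gives \eqref{eq:left}.

\emph{Step 3: the constants.} Taylor's formula in \eqref{eq:scaling} yields
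\begin{align*}
I(s)&=J(0)(2s)^{3/4}+\mu J'(0)(2s)^{1/4}+O(s^{-1/4})&&\text{for }d=3,\\
I(s)&=J(0)(2s)^{2/3}+\mu J'(0)(2s)^{1/3}+\tfrac12\mu^2J''(0)+O(s^{-1/3})&&\text{for }d=4 .
\end{align*}
To evaluate the coefficients we substitute $u=h_0(z)$ and integrate by parts until
$\varphi''(u)=(1+u^2)^{-3/2}$ appears. We then use
$\int_0^\infty u^\alpha\varphi''(u)\dd u=\frac12\mathrm B(\frac{1+\alpha}2,1-\frac\alpha2)$,
valid for $-1<\alpha<2$. For $d=3$ this gives
\begin{align*}
J(0)&=\sqrt2\int_0^\infty u^{-1/2}\varphi\dd u
=\tfrac{2\sqrt2}3\,\mathrm B(\tfrac54,\tfrac14)=2^{-3/4}C_{3/4},\\
J'(0)&=-\tfrac1{\sqrt2}\int_0^\infty u^{-1/2}\varphi'\dd u
=\tfrac1{\sqrt2}\,\mathrm B(\tfrac34,\tfrac34)=2^{-1/4}C_{1/4}.
\end{align*}
For $d=4$ it gives $J''(0)=\frac13\int_0^\infty\varphi''\dd u=\frac13$ and
\begin{align*}
J(0)&=\tfrac13\int_0^\infty u^{-2/3}\varphi\dd u
=\tfrac38\,\mathrm B(\tfrac76,\tfrac13)=2^{-2/3}C_{2/3},\\
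J'(0)&=-\tfrac13\int_0^\infty u^{-1/3}\varphi'\dd u
=\tfrac14\,\mathrm B(\tfrac56,\tfrac23)=2^{-1/3}C_{1/3}.
\end{align*}
This proves \eqref{eq:left3} and \eqref{eq:left4}. \qed

\subsection{Proof of Proposition \ref{th:density}}
The numbers $K^n1(\infty)$ are nonnegative, so $|D(\gl)|\le D(-|\gl|)$. By
\eqref{eq:left} and \eqref{eq:scaling}, $D(-|\gl|)\le\exp(C(1+|\gl|^\rho))$. Thus
$D$ has order less than one. Hadamard's factorization theorem and
Lemma~\ref{lem:zeros} give $D(\gl)=\prod_{j\ge0}(1-\gl/\tl_j)$, which is the
first assertion.

For $N\ge1$ let $D_N$ be the product over $j\le N$, so that $1/D_N(-z)$ is the
Laplace transform of $T_N:=\sum_{j\le N}E_j/\tl_j$. Fix $\beta\in(\pi/2,\pi)$ and
let $\mathcal C$ be the union of the rays $\arg z=\pm\beta$, oriented upwards. The
rational function $1/D_N(-z)$ is $O(|z|^{-2})$ and its poles are negative. So the
contour in the Laplace inversion formula can be moved to $\mathcal C$, and $T_N$
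has density
\begin{equation}\label{eq:inversion}
\frac1{2\pi\mathrm i}\int_{\mathcal C}\frac{e^{tz}}{D_N(-z)}\dd z,\qquad t>0 .
\end{equation}
For $z\in\mathcal C$ and $u\ge0$ we have $|1+uz|\ge(1+u|z|)\cos(\beta/2)$.
Inserting this in $\log(1+z/\tl_j)=\int_0^{1/\tl_j}z\,(1+uz)^{-1}\dd u$ and
summing over $j$, we get
\[
|D_N(-z)|^{-1}\le D(-|z|)^{1/\cos(\beta/2)}\le\exp\bigl(C_\beta(1+|z|^\rho)\bigr)
\]
for all $N$. On the other hand $e^{tz}$ decays exponentially along $\mathcal C$,
locally uniformly in the cone $|\arg t|<\beta-\pi/2$. Since $\rho<1$,
\eqref{eq:inversion} converges locally uniformly in this cone to the same integral
with $D$ in place of $D_N$. The limit $\dens$ is analytic, and on $(0,\infty)$ it
is the density of $T$, because $T_N$ converges in law to $T$ and $T>0$ almost
surely. Letting $\beta\nearrow\pi$ gives analyticity in $\{\Re t>0\}$.

Finally, replace the part of $\mathcal C$ in $\{\Re z>-c\}$ by a segment of the
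line $\Re z=-c$. The only pole crossed is $-\gl_0$, where the residue of
$e^{tz}/D(-z)$ is $C_{d,\mu}e^{-\gl_0t}$. On the new contour
$|e^{tz}|\le e^{-c(t-1)}|e^z|$ for $t\ge1$, so the remaining integral is
$O(e^{-ct})$. \qed

\end{document}
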